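# Calabi–Yau metrics on $\mathbb C^n$ by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Székelyhidi proved that if a weighted homogeneous hypersurface $V_0\subset\mathbb C^n$ with an isolated singularity is a Calabi–Yau cone, then $\mathbb C^n$ carries a complete Calabi–Yau metric with tangent cone $\mathbb C\times V_0$ at infinity. We give a short proof of the full theorem. One explicit barrier replaces both the weighted linear theory and the Tian–Yau–Hein existence theorem.

## 1. Introduction

Write $\mathrm{dd}^c=\frac{\sqrt{-1}}2\partial\bar\partial$. Let $n\ge3$ and $m=n-1$, and fix real weights $w_1,\dots,w_n>0$. For $\tau\in\mathbb C$ and $\lambda>0$ put
$$D_\tau x=(e^{w_1\tau}x_1,\dots,e^{w_n\tau}x_n),\qquad \lambda\cdot x=D_{\log\lambda}x .$$
Let $f$ be a nonconstant polynomial with $f\circ D_\tau=e^{d\tau}f$, and let $V_c=f^{-1}(c)$. We make the assumptions of [Sz, §2].

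* We have $\mathrm df\ne0$ on $V_0\setminus0$. By Euler's identity this then holds on all of $\mathbb C^n\setminus 0$.
* $V_0$ has a Calabi–Yau cone metric $\omega_0=\mathrm{dd}^cr^2$ with homotheties $x\mapsto\lambda\cdot x$. Thus $r\circ D_\tau=|e^\tau|r$, and $\omega_0^m$ is a constant multiple of $\Omega\wedge\overline\Omega$, where $\mathrm df\wedge\Omega=\mathrm dx_1\wedge\dots\wedge \mathrm dx_n$. Comparing degrees gives $\sum w_i=d+m$.

**Theorem 1** (Székelyhidi [Sz, Theorem 1]). *There is a smooth strictly plurisubharmonic function $U$ on $\mathbb C^n$ with $\det(U_{j\bar l})=1$ whose Kähler metric $g$ is complete, has Euclidean volume growth, and satisfies*
$$(\mathbb C^n,\lambda^{-2}g,0)\longrightarrow(\mathbb C\times V_0,0)\qquad(\lambda\to\infty)$$
*in the pointed Gromov–Hausdorff sense.*

### Previous proofs

Li [Li] treated $f=x_1^2+x_2^2+x_3^2$. Conlon and Rochon treated equal weights [CR1], and later general weights with $d>3$ [CR2]. They use manifolds with corners and heat kernel bounds.

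Székelyhidi's proof covers all cases. It estimates a glued metric in five regions, and inverts the Laplacian in doubly weighted Hölder spaces using Fourier analysis, edge operators and a parametrix. It then applies a fixed point argument near infinity, and finally Hein's version [He] of the Tian–Yau theorem [TY].

Theorem 1 is also a special case of Liu's recent and far more general existence theorem [Liu]. Its proof takes about seventy pages and uses pluripotential theory, analysis on singular cones and an iteration over scales.

### What is new

The contribution of this paper is the proof, which rests on two observations. Let $R$ be a radius function on $\mathbb C^n$ with $R(\lambda\cdot x)=\lambda R(x)$.

1. The usual approximate solution, cut off where $|f|\approx R$, can be given Ricci potential $O(R^{-2-\beta})$ with $\beta>0$. This takes a single matrix computation (§5).
2. The function $\log R$ is plurisubharmonic, and its Levi form has a one-dimensional kernel. The fibres of $f$ have dimension at least two. It follows that a multiple of $R^{-\varepsilon}$ is a barrier for the *nonlinear* equation, and it absorbs errors of exactly this size (Proposition 2).

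The distance from the origin is comparable to $R+|f|$, so the bound in 1 is too weak for the Tian–Yau–Hein theorem. With the barrier there is no need to improve it.

We use no weighted function spaces, Green's functions, Sobolev inequalities or fixed point arguments. The same proposition also gives the asymptotically conical metric on $V_1$, which [Sz] and [CR1] quote from Conlon–Hein [CH]. Beyond standard linear elliptic theory, we quote only the classical facts (A)–(C) of §2, the Lichnerowicz–Obata theorem, and the connectedness of $V_1$ and of the link of $V_0$ [Mi].

Several ingredients are borrowed. The fibrewise Ricci-flat ansatz is that of [Li, CR1, Sz], and goes back to unpublished work of Hein and Naber. The approximation scheme in §2 is Tian and Yau's. Barriers appear in the linear theory of Joyce [Jo], and §6 follows the same idea as the tangent cone argument in [Sz]. We do not treat the separate local result [Sz, Theorem 2].

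## 2. Existence from a barrier

For a Kähler form $\omega$ write $\Delta_\omega h=\operatorname{tr}_\omega \mathrm{dd}^ch$ and $\omega_u=\omega+\mathrm{dd}^cu$.

A Kähler manifold $(Y,\omega)$ of complex dimension $k$ has *bounded geometry* if each point is the centre of a holomorphic chart onto the unit ball in which the matrix of $\omega$ and its inverse are bounded with all derivatives, uniformly in the point. Such a metric is complete. Let $C_b^\infty$ denote the functions that are bounded with all derivatives in the same sense. Consider the equation
$$\omega_u^k=e^{F+\delta u}\omega^k.\tag{1}$$
We use three classical facts.

**(A)** (Cheng–Yau [CY, §4].) If $\omega$ has bounded geometry, $F\in C_b^\infty$ and $\delta>0$, then (1) has a solution $u\in C_b^\infty$ with $\omega_u$ uniformly equivalent to $\omega$.

**(B)** (Aubin–Yau [Au, Ya].) Let $\omega'$ be a Kähler form with $\omega'^k=e^G\omega^k$, and put $S=\operatorname{tr}_\omega\omega'$. Then
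$$\Delta_{\omega'}\log S\ge S^{-1}\Delta_\omega G-C\operatorname{tr}_{\omega'}\omega,$$
where $C$ depends only on $k$ and a bound for the curvature of $\omega$.

**(C)** (Evans–Krylov and Schauder; see [TWWY] for this form of the $C^{2,\alpha}$ estimate.) On the unit ball, suppose that the matrix of $\omega$, its inverse and $F$ are bounded with all derivatives. Let $u$ be a smooth solution of (1) with $0\le\delta\le1$, $|u|\le C$ and $C^{-1}\omega\le\omega_u\le C\omega$. Then all derivatives of $u$ on the ball of radius $1/2$ are bounded in terms of these data.

**Proposition 2.** *Let $(Y,\omega)$ be connected, noncompact and of bounded geometry, and let $F\in C_b^\infty$. Suppose that $L:Y\to[0,\infty)$ is smooth, proper and plurisubharmonic, and that for some $A,\beta>0$,*
$$\Delta_\omega L\le A,\qquad|\partial L|_\omega^2\le A\,\Delta_\omega L,\qquad|F|\le Ae^{-\beta L}\Delta_\omega L.\tag{2}$$
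*Then there is a unique smooth $u$ tending to $0$ at infinity with $\omega_u>0$ and $\omega_u^k=e^F\omega^k$. Moreover $|\mathrm{dd}^cu|_\omega\to0$ at infinity.*

*Proof.* **The barrier.** Put $K=2Ae^{A^2}$, and choose $0<\varepsilon\le\beta$ with $k\varepsilon A(1+KA)\le\frac12$. Define
$$\sigma=\frac K\varepsilon e^{-\varepsilon L},\qquad\theta=Ke^{-\varepsilon L}\mathrm{dd}^cL\ge0,\qquad T=\operatorname{tr}_\omega\theta\le KA .$$
By (2),
$$\omega-\mathrm{dd}^c\sigma=\omega+\theta-\varepsilon Ke^{-\varepsilon L}\tfrac{\sqrt{-1}}2\partial L\wedge\bar\partial L\ \ge\ (1-\varepsilon AT)(\omega+\theta)\ \ge\ \tfrac12\omega .$$
Also $|F|\le A^2$ and $|F|\le AT/K$. Hence
$$\frac{(\omega-\mathrm{dd}^c\sigma)^k}{\omega^k}\ge(1-k\varepsilon AT)(1+T)\ge1+\frac T2\ge1+e^{A^2}|F|\ge e^{|F|}.\tag{3}$$
Whenever $\omega_h>0$ we have $\log(\omega_h^k/\omega^k)\le\Delta_\omega h$. So (3) also gives $\Delta_\omega\sigma\le-|F|$.

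**The $C^0$ estimate.** If $h$ is smooth and bounded and $\eta>0$, then $h-\eta L$ attains its maximum at some point $p_\eta$. Therefore
$$\mathrm{dd}^ch\le\eta A\,\omega\ \text{ at }p_\eta,\qquad h(p_\eta)\to\sup h\ \text{ as }\eta\to0.\tag{4}$$
Fix $\delta\in(0,1]$ and let $u$ be the solution given by (A). Take $h=u-\sigma$ in (4). At $p_\eta$,
$$F+\delta u\le\Delta_\omega u\le\Delta_\omega\sigma+k\eta A\le F+k\eta A .$$
Thus $h(p_\eta)\le u(p_\eta)\le k\eta A/\delta$, and letting $\eta\to0$ gives $u\le\sigma$.

Next take $h=-u-\sigma$. At $p_\eta$ we have $\omega_u\ge(1-2\eta A)(\omega-\mathrm{dd}^c\sigma)$. So (1) and (3) give $\delta u(p_\eta)\ge k\log(1-2\eta A)$, and letting $\eta\to0$ gives $\sup h\le0$. Hence
$$|u|\le\sigma,\quad\text{independently of }\delta .$$

**Higher estimates.** Let $S=\operatorname{tr}_\omega\omega_u$ and $S'=\operatorname{tr}_{\omega_u}\omega$. We have $S^{-1}\le S'$ and $\Delta_\omega(F+\delta u)\ge\Delta_\omega F-k$. So (B) gives $\Delta_{\omega_u}\log S\ge-C_1S'$, with $C_1$ independent of $\delta$. The bounded function $h=\log S-(C_1+1)u$ therefore satisfies
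$$\Delta_{\omega_u}h\ge S'-k(C_1+1).$$
By (4), $S'(p_\eta)\le2k(C_1+1)$ for small $\eta$. Since $S\le e^{F+\delta u}S'^{\,k-1}$, this bounds $\sup h$, and hence $S$, independently of $\delta$. Together with (1), this gives $C^{-1}\omega\le\omega_u\le C\omega$.

By (C), the solutions are bounded in $C_b^\infty$ independently of $\delta$. A subsequential limit as $\delta\to0$ is a solution $u\in C_b^\infty$ of $\omega_u^k=e^F\omega^k$ with $\omega_u>0$ and $|u|\le\sigma$. Since $u\to0$ at infinity and its third derivatives are bounded, interpolation gives $|\mathrm{dd}^cu|_\omega\to0$.

Finally, the difference of two solutions satisfies a homogeneous linear elliptic equation with no zeroth order term. Uniqueness follows from the maximum principle. ∎

## 3. Preliminaries

### The degree

We may assume $d>2$, by the argument of [GMSY]. The link $\{r=1\}\subset V_0$ has dimension $2m-1$ and Einstein constant $2m-2$. If it is the unit round sphere, then $U=|x|^2$ proves the theorem. Otherwise its first nonzero eigenvalue exceeds $2m-1$, by the Lichnerowicz–Obata theorem [Ob]. A coordinate $x_i$ that is not identically zero on $V_0$ is harmonic there and yields the eigenvalue $w_i(w_i+2m-2)$. So it has $w_i>1$.

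If $f$ had a linear term $x_i$, then $w_i=d$. The other $m$ variables would be local coordinates on $V_0$ with weights summing to $m$, which is impossible. So $f$ has no linear term. In particular $V_0$ is not a hyperplane, so all $w_i>1$, and $d>2$.

Because $d>2$, we can fix $s$ with
$$\frac2{d-1}<s<\frac4d .\tag{5}$$
Then $s<2$ and $2<sd<4$.

### The radius

Let $\Sigma\subset\mathbb C^n$ be the Euclidean unit sphere. Define $R$ by $R(\lambda\cdot p)=\lambda$ for $p\in\Sigma$, and $R(0)=0$. Then $R$ is smooth away from $0$, and $R\circ D_\tau=|e^\tau|R$.

The holomorphic field $\xi=\sum w_ix_i\partial_{x_i}$ satisfies $\xi\log R=\frac12$, so it lies in the kernel of $\mathrm{dd}^c\log R$. This form is positive on the complex tangent spaces of $\Sigma$, because $\log R$ is a defining function for the ball. Hence $\mathrm{dd}^c\log R\ge0$ with kernel exactly $\mathbb C\xi$, and $\mathrm{dd}^cR^2>0$.

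### Boxes

For $p\in\Sigma$ choose $i$ maximizing $|\partial_{x_i}f(p)|$. Put $\zeta=f$, and let $y=(y_1,\dots,y_m)$ be the variables other than $x_i$. By compactness there is $\varrho>0$, independent of $p$, such that $(\zeta,y)$ maps a neighbourhood of $p$ in $\{\frac12<R<2\}$ biholomorphically onto the polydisc of radius $2\varrho$ about the image of $p$, with uniform bounds on the inverse.

We call the concentric polydisc of radius $\varrho$ a *box*, and its subsets $\{\zeta=\text{const}\}$ *slices*. We shrink $\varrho$ without comment when using interior estimates. The symbols $\partial_\zeta^a$ and $\partial_y^b$ denote arbitrary real derivatives of orders $a$ and $b$. Constants may depend on $a$ and $b$, but never on the box or the slice.

Slices have dimension $m\ge2$, while the kernel of $\mathrm{dd}^c\log R$ has dimension one. By compactness, in every box,
$$\sum_j(\log R)_{y_j\bar y_j}\ge c>0.\tag{6}$$

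Define the fibrewise Monge–Ampère operator by
$$\mathcal M(\psi)=J\det(\psi_{y_j\bar y_l}),\qquad J=|\partial_{x_i}f|^2.$$
Its value on a fibre depends only on the restriction of $\psi$ to that fibre. It is independent of the coordinates, since
$$n\,\mathrm{dd}^c|f|^2\wedge(\mathrm{dd}^c\psi)^m=\mathcal M(\psi)\,(\mathrm{dd}^c|x|^2)^n .$$
This identity and $\sum w_i=d+m$ give
$$\mathcal M(|e^\tau|^{-2}\psi\circ D_\tau)=\mathcal M(\psi)\circ D_\tau.\tag{7}$$
After multiplying $f$ by a constant, the Calabi–Yau condition reads $\mathcal M(r^2)=1$ on $V_0$. We call $\psi$ *homogeneous* if $\psi\circ D_\tau=|e^\tau|^2\psi$ for all $\tau\in\mathbb C$.

### Patching

Let $\widetilde\max(h_1,h_2)=\frac12\big(h_1+h_2+\vartheta(h_1-h_2)\big)$, where $\vartheta$ is smooth and convex and $\vartheta(t)=|t|$ for $|t|\ge1$. Its Levi form dominates a convex combination of those of $h_1$ and $h_2$. Put $E=\log(1+|x|^2)$.

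Suppose that $\varphi$ is smooth and strictly plurisubharmonic on the part $\{R\ge R_0\}$ of $\mathbb C^n$ or of $V_1$, with $\varphi\ge cR^2$. For large $C$, the function $\widetilde\max(\varphi,E+C)$ extends inward by $E+C$. The result is smooth and strictly plurisubharmonic everywhere, and equals $\varphi$ near infinity. We call this *patching* $\varphi$.

Similarly, for small $c>0$ put
$$L=\widetilde\max(\log R,\,cE)\ge0 .$$
This function is smooth, proper and plurisubharmonic on $\mathbb C^n$, and equals $\log R$ near infinity. Its Levi form has kernel of dimension at most one. So $\Delta_\omega L>0$ for every Kähler metric $\omega$ on $\mathbb C^n$ or on $V_1$, and **(2) only needs checking near infinity**.

## 4. Ricci-flat metrics on the fibres

**Lemma 3.** *The function $r^2$ has a smooth homogeneous extension $\psi_0$ to $\mathbb C^n\setminus0$ such that $\partial_y^b(\mathcal M(\psi_0)-1)=O(|\zeta|^s)$ in every box, for all $b$.*

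*Proof.* Let $\psi$ be any smooth extension of $r^2$ of degree $2$ under real dilations. Since $\mathcal M(\psi)=1$ on $V_0$, along $V_0\setminus0$ we have $\mathrm d\mathcal M(\psi)=2\operatorname{Re}(h_\psi\,\mathrm df)$, where $h_\psi$ is a smooth complex function of degree $-d$. In a box,
$$h_\psi=\Big(\frac{\partial\log J}{\partial\zeta}+\Delta_{\omega_0}\frac{\partial\psi}{\partial\zeta}\Big)\Big|_{\zeta=0}.\tag{8}$$

If $d<4$, we can arrange $h_\psi=0$ as follows. For a function $\alpha_0$ on the link,
$$4\Delta_{\omega_0}(r^{2-d}\alpha_0)=r^{-d}\big(\Delta_{\rm link}-(d-2)(2m-d)\big)\alpha_0 .$$
The operator in brackets is invertible, because $\Delta_{\rm link}\le0$ and $2<d<2m$. So $\Delta_{\omega_0}\alpha=-h_\psi$ has a solution of degree $2-d$. Extend $\alpha$ to $\mathbb C^n\setminus0$ with the same degree, and add $2\operatorname{Re}(f\alpha)$ to $\psi$. By (8), now $h_\psi=0$.

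For any $d$, let $\psi_0$ be the average of $\psi$ over the compact torus $\overline{\{D_\tau:\operatorname{Re}\tau=0\}}$. It is a homogeneous extension of $r^2$. If $d<4$, then $h_{\psi_0}=0$, by (7) and because (8) is affine in $\psi$.

By Taylor's theorem, $\partial_y^b(\mathcal M(\psi_0)-1)$ is $O(|\zeta|^2)$ if $d<4$, and $O(|\zeta|)$ if $d\ge4$. In each case it is $O(|\zeta|^s)$, by (5). ∎

**Proposition 4.** *There is a homogeneous function $\psi=\psi_0+v$ on $\mathbb C^n\setminus0$, with $v=0$ on $V_0$ and $v$ smooth off $V_0$, such that in every box*
$$(\psi_{y_j\bar y_l})\ge c>0,\qquad\mathcal M(\psi)=1,\qquad|\partial_\zeta^a\partial_y^bv|\le C|\zeta|^{s-a}\quad(\zeta\ne0).\tag{9}$$

*Proof.* **Solving on $V_1$.** Let $q\in V_1$ with $\lambda=R(q)$ large. Dilation by $\lambda^{-1}$ identifies a neighbourhood of $q$ in $V_1$ with the slice $\zeta=\lambda^{-d}$ of a box, and turns $\lambda^{-2}\psi_0$ into $\psi_0$. As $\zeta\to0$, the function $\psi_0(\zeta,\cdot)$ converges smoothly to $r^2$. So near infinity $\psi_0|_{V_1}$ is strictly plurisubharmonic and comparable to $R^2$.

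Patch it to a function $\phi$ on $V_1$, and put $\omega_1=\mathrm{dd}^c\phi$ and $F=-\log\mathcal M(\phi)$. The coordinates $\lambda y$ show that $\omega_1$ has bounded geometry and that $F\in C_b^\infty$. By (6) and Lemma 3, near infinity
$$cR^{-2}\le\Delta_{\omega_1}L\le CR^{-2},\qquad|\partial L|^2\le CR^{-2},\qquad|F|\le CR^{-sd}.$$
Since $sd>2$, Proposition 2 applies. It gives $u$ with $\mathcal M(\phi+u)=1$, such that $u$ and $|\mathrm{dd}^cu|$ tend to $0$. The map $D_{2\pi\sqrt{-1}/d}$ preserves $V_1$, $\phi$ and $F$, so by uniqueness it preserves $u$.

**Decay.** We have $Pu=F$, where $P=\int_0^1\Delta_{\omega_1+t\,\mathrm{dd}^cu}\,\mathrm dt$. Put $\gamma=sd/2-1\in(0,1)$. On the cone,
$$\Delta_{\omega_0}r^{-2\gamma}=-\gamma(m-1-\gamma)\,r^{-sd}<0 .$$
On the slices above, the coefficients of $\lambda^2P$ converge to those of $\Delta_{\omega_0}$. Hence $P(\psi_0^{-\gamma})\le-cR^{-sd}$ on $V_1\cap\{R\ge R_0\}$, for some $R_0$. For large $C$, the maximum principle applied there to $\pm u-C\psi_0^{-\gamma}$ gives $u=O(R^{2-sd})$.

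**The other fibres.** Define $\psi=r^2$ on $V_0$, and
$$\psi(D_\tau q)=|e^\tau|^2(\phi+u)(q)\qquad(q\in V_1,\ \tau\in\mathbb C).$$
By the invariance of $\phi+u$, this is well defined and smooth off $V_0$. It is strictly plurisubharmonic on each fibre, and $\mathcal M(\psi)=1$ by (7). By compactness, it suffices to prove the bounds in (9) for small $\zeta\neq0$.

On such a slice, $v=|\zeta|^{2/d}u\circ D_{-\tau}$, where $e^{d\tau}=\zeta$, and $R\circ D_{-\tau}$ is comparable to $|\zeta|^{-1/d}$. So $|v|\le C|\zeta|^s$, and $\mathrm{dd}^c\psi$ is uniformly equivalent to $\mathrm{dd}^c\psi_0$ on the slice. By (C), all $y$-derivatives of $v$ are bounded.

On the slice, $Pu=F$ therefore becomes a uniformly elliptic linear equation for $v$ whose coefficients are bounded with all derivatives. Its right side is $-\log\mathcal M(\psi_0)$. Lemma 3 and the Schauder estimates give $\partial_y^bv=O(|\zeta|^s)$.

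The $\zeta$-derivatives come from homogeneity. If $w_j'$ is the weight of $y_j$, then
$$d\cdot\zeta\frac{\partial v}{\partial\zeta}=v-\sum_jw_j'\,y_j\frac{\partial v}{\partial y_j},$$
and the conjugate identity also holds. By iteration, each $\zeta^{a_1}\bar\zeta^{a_2}(\partial/\partial\zeta)^{a_1}(\partial/\partial\bar\zeta)^{a_2}\partial_y^bv$ is a combination of $v$ and its $y$-derivatives with bounded coefficients. This proves (9). ∎

## 5. The metric on $\mathbb C^n$

Choose a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define the smooth function
$$\Phi=|f|^2+\psi_0+\chi(|f|/R)\,v\qquad\text{on }\mathbb C^n\setminus0.$$
We examine $\Phi$ near a point $\lambda\cdot p$, with $p\in\Sigma$ and $\lambda$ large. Put $N=\lambda^{d-1}$, and use the coordinates $(z,y)$, where $z=N\zeta$, on the box centred at $p$. Then
$$\Phi_\lambda(x):=\lambda^{-2}\Phi(\lambda\cdot x)=|z|^2+\Psi,\qquad\Psi=\psi_0+\chi(|z|/R)\,v .$$

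In these coordinates the cutoff factor has bounded derivatives. It vanishes for $|z|\le\frac12$ and equals $1$ for $|z|\ge4$. We also have $|z|\le CN$ and, using (9),
$$\partial_z^a\partial_y^b\psi_0=O(N^{-a}),\qquad\partial_z^a\partial_y^bv=O(N^{-s}|z|^{s-a}).$$
Since $\Psi-\psi=(\chi-1)v$ is supported in $|z|\le4$, it follows that
$$\partial_z^a\partial_y^b\Psi=O(N^{-\min(a,s)}),\qquad\partial_y^b(\Psi-\psi)=O(N^{-s}).$$
As $s<2$, we have $\min(2,s)=s$ and $\min(1,s)\ge s/2$. So the complex Hessian of $\Phi_\lambda$ in the coordinates $(z,y)$ is
$$H=\begin{pmatrix}1+O(N^{-s})&O(N^{-s/2})\\[2pt]O(N^{-s/2})&\psi_{y_j\bar y_l}+O(N^{-s})\end{pmatrix}.\tag{10}$$
It is bounded with all derivatives, and is uniformly positive for large $\lambda$.

The Jacobian of $x\mapsto\lambda\cdot x$ is $\lambda^{d+m}=\lambda^nN$, and that of $x\mapsto(z,y)$ is $\pm N\partial_{x_i}f$. The off-diagonal blocks of $H$ enter its determinant quadratically. Therefore
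$$\det(\Phi_{x_j\bar x_l})(\lambda\cdot x)=J\det H=\mathcal M(\psi)+O(N^{-s})=1+O(\lambda^{-s(d-1)}).\tag{11}$$

The function $\Psi$ is bounded, and $\Psi\ge c$ where $\zeta$ is small. Elsewhere $|z|\ge cN$. Hence $\Phi\ge cR^2$ near infinity, and we may patch $\Phi$, keeping its name.

Put $\omega=\mathrm{dd}^c\Phi$ and $F=-\log\det(\Phi_{x_j\bar x_l})$. The coordinates $(\lambda z,\lambda y)$ show that $\omega$ has bounded geometry and that $F\in C_b^\infty$. The function $\log R$ is plurisubharmonic and has bounded derivatives in $(z,y)$. So (6), (10) and (11) give, near infinity,
$$cR^{-2}\le\Delta_\omega L\le CR^{-2},\qquad|\partial L|^2\le CR^{-2},\qquad|F|\le CR^{-s(d-1)} .$$
By (5), $s(d-1)>2$. Proposition 2 therefore gives a strictly plurisubharmonic function $U=\Phi+u$ with
$$\det(U_{x_j\bar x_l})=1,\qquad|\mathrm{dd}^cU-\omega|_\omega\to0\ \text{ at infinity}.\tag{12}$$
Its metric $g$ is Ricci-flat. It is complete because it is uniformly equivalent to $\omega$.

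## 6. The tangent cone

In $\mathbb C\times\mathbb C^n$ consider the hypersurfaces
$$X_\lambda=\{(z,x):z=\lambda^{d-1}f(x)\},\qquad X_\infty=\mathbb C\times V_0 .$$
Give $X_\infty$ the product metric $g_\infty$. Give $X_\lambda$ the pullback $g_\lambda$ of $\lambda^{-2}g$ under the biholomorphism $(z,x)\mapsto\lambda\cdot x$. The functions $z$ and $R$ on $X_\lambda$ then correspond to $f/\lambda$ and $R/\lambda$ on $\mathbb C^n$. Write $\operatorname{dist}_\lambda$ and $\operatorname{dist}_\infty$ for the distances. We need three facts.

**(a)** *On compact subsets of $\{x\ne0\}$, $X_\lambda\to X_\infty$ smoothly and $g_\lambda\to g_\infty$ uniformly.*

Over a box meeting $V_0$, $(z,y)$ are coordinates on both hypersurfaces. For bounded $z$ we have $\zeta\to0$, so by (9) the matrix (10) converges to that of $g_\infty$. Now use (12). Other values of $R$ follow by dilation.

**(b)** *For each $\eta>0$ and all $p,q\in X_\lambda$,*
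$$|z(p)-z(q)|\le(1+\eta)\operatorname{dist}_\lambda(p,q)+C_\eta/\lambda,\qquad|R(p)-R(q)|\le C\operatorname{dist}_\lambda(p,q)+C/\lambda .$$

By (10) and (12), outside a compact subset of $(\mathbb C^n,g)$ depending on $\eta$, the operator norms of $\mathrm df$ and $\mathrm dR$ are at most $1+\eta$ and $C$. Both functions are bounded on that compact set. Integrate along paths and rescale.

**(c)** *Each point of $X_\lambda$ with $R\le\delta$ is within distance $C\delta+C/\lambda$ of a point with $R=\delta$ and the same $z$.*

We first show that each $x\in\mathbb C^n$ with $R(x)\le t$ is joined, within its fibre, to $\{R=t\}$ by a path of $\mathrm{dd}^cR^2$-length at most $Ct$. By homogeneity it suffices to treat $V_0$ and $V_1$. On $V_0$, use a ray. On $V_1$ we have $R\ge c$, and outside a compact set $|\nabla R|\ge c$, since the rescaled slices converge to $V_0$. So leave that compact set along a path of bounded length, then follow $\nabla R$, stopping as soon as $R=t$.

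Outside a fixed compact subset of $\mathbb C^n$, which has finite $g$-diameter, (10) and (12) give $\mathrm{dd}^cU\le C\,\mathrm{dd}^cR^2$ along the fibres. So the endpoints of the path are at $g$-distance at most $Ct+C$. Take $t=\lambda\delta$ and rescale.

**Claim.** *Suppose that, along a sequence $\lambda\to\infty$, points $p_\lambda,q_\lambda\in X_\lambda$ converge in $\mathbb C^{n+1}$ to $p,q\in X_\infty$. Then $\operatorname{dist}_\lambda(p_\lambda,q_\lambda)\to\operatorname{dist}_\infty(p,q)$.*

*Proof.* We may pass to subsequences. By (c), moving the points into $\{R\ge\delta\}$ changes both sides by at most $C\delta+o(1)$. So we may assume $R(p),R(q)>0$.

The link is connected, so $p$ and $q$ are joined in $X_\infty\cap\{x\neq0\}$ by paths of length arbitrarily close to $\operatorname{dist}_\infty(p,q)$. Transferring these paths by (a) gives
$$\limsup\operatorname{dist}_\lambda(p_\lambda,q_\lambda)\le\operatorname{dist}_\infty(p,q).$$

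For the reverse inequality, take minimizing geodesics from $p_\lambda$ to $q_\lambda$. By (b) they stay in a bounded subset of $\mathbb C^{n+1}$. Fix $0<\delta<\min(R(p),R(q))$. If the geodesics stay in $\{R\ge\delta\}$, then (a) finishes the proof.

Otherwise, let $p'$ and $q'$ be limits of their first and last points with $R=\delta$. Apply (a) to the two outer segments and (b) to the middle one:
$$\begin{aligned}\liminf\operatorname{dist}_\lambda(p_\lambda,q_\lambda)&\ge\operatorname{dist}_\infty(p,p')+|z(p')-z(q')|+\operatorname{dist}_\infty(q',q)\\&\ge\operatorname{dist}_\infty(p,q)-C\delta .\end{aligned}$$
Let $\delta\to0$. ∎

By (b), the balls of a fixed radius about $0\in X_\lambda$ lie in a fixed bounded subset of $\mathbb C^{n+1}$. The sets $X_\lambda$ converge locally to $X_\infty$ in the Euclidean Hausdorff sense: limit points satisfy $f(x)=0$, and by (a) every point of the dense subset $X_\infty\cap\{x\neq0\}$ is a limit.

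By the Claim and compactness, the map sending a point of $X_\lambda$ to a Euclidean-nearest point of $X_\infty$ is therefore an $o(1)$-Gromov–Hausdorff approximation on each such ball. So $(X_\lambda,g_\lambda,0)\to(X_\infty,g_\infty,0)$.

Finally, by (a) and the Claim, the unit ball of $X_\lambda$ contains an almost isometric copy of a fixed open subset of $X_\infty$. Hence $\operatorname{Vol}_gB(0,\lambda)\ge c\lambda^{2n}$ for large $\lambda$. This completes the proof of Theorem 1. ∎
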